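\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ures}{U^{\mathrm{res}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Presentations of quantized function algebras and Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Etingof--Neshveyev presentation of the quantized function algebra of the automorphism group of a simple complex Lie algebra, over $\Q(q)$ and for all but finitely many numerical values of $q$. Tensor categories and Tannaka--Krein duality are replaced by an elementary fact about commutants and Nakayama's lemma.
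\end{abstract}

\maketitle

\section{Introduction}

A linear algebraic group is often specified by the tensors it fixes, and in characteristic zero the resulting equations are defining relations for its algebra of regular functions. For instance, the automorphisms of a simple complex Lie algebra $\g$ are the invertible matrices $T$ with $[Tx,Ty]=T[x,y]$. One expects to obtain the quantized function algebra by deforming the tensors and replacing commutativity by the $R$-matrix relation. For the classical series such presentations go back to Faddeev, Reshetikhin and Takhtadzhyan~\cite{FRT}. For $\Aut(\g)$ the expectation was confirmed by Etingof and Neshveyev, who gave two presentations over $\Q(q)$ and extended the result to all but finitely many values of $q$ \cite[Theorems~3.5, 3.8 and~4.1]{EN}.

Our purpose is to prove these three theorems in a simpler way. Let $H$ be the algebra defined by the deformed relations over the ring of rational functions regular at $q=1$. Its natural homomorphism to the quantized function algebra is easily seen to be injective modulo $q-1$, so the kernel is divisible by every power of $q-1$. The difficulty is that the relations are not homogeneous, so division by $q-1$ might raise the degree. This is what happens with the single relation $x=(q-1)x^2$, under which $x$ is infinitely divisible but not zero.

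In~\cite{EN} the difficulty is avoided by describing the whole representation category. Tannaka--Krein duality gives generating morphisms at $q=1$ (see also~\cite{MST}). A classification of the simple modules over $U_q\g\rtimes\Gamma$, where $\Gamma$ is the group of diagram automorphisms, carries them over to the quantum group, and the relations are then read off from a coend. The second presentation is obtained by constructing an antipode on the $R$-matrix algebra, and numerical values of $q$ are reached through the generic freeness theorem of Artin, Small and Zhang~\cite{ASZ}.

We show instead that in $H$ division by $q-1$ never raises the degree. Nakayama's lemma then kills the kernel, one degree at a time. The argument takes less than a page and does not require knowing which intertwiners the given tensors generate. We also dispense with the representation theory of the crossed product, the construction of the antipode, and generic freeness.

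Several ingredients are borrowed. From~\cite{EN} we keep the important idea of including the Hermitian adjoints of the defining tensors, as well as the use of the quantum Killing form, of the Noetherian property, and of Lusztig's finite generation theorem. The degree bound that we need at $q=1$ rests on a standard fact about commutants~\cite[Part~I, Chapter~2]{D}, and it appears in Malacarne's proof of Woronowicz's duality theorem \cite[Section~1]{M}. The new step is to apply it directly to the deformed relations. The invariance of the quantum trace in Section~\ref{s3} is well known in the $R$-matrix literature (see~\cite[Section~3.2.1]{I}), and the filtration argument in Section~\ref{s4} is a variant of one by Brown and Goodearl~\cite[Proposition~I.8.17]{BG}. All of these arguments are given in full.

\smallskip

Section~\ref{s2} contains a general injectivity criterion. In Section~\ref{s3} we deduce both presentations over $\Q(q)$, and in Section~\ref{s4} we pass to numerical values of $q$.

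\section{The method}\label{s2}

We begin with the fact about commutants.

\begin{lemma}\label{lem:ext}
Let $W$ be a finite dimensional Hilbert space, $E\subset\End(W)$ a unital subalgebra closed under adjoints, and $e\in E$ an orthogonal projection. Then every operator $X$ on $eW$ commuting with $eEe$ extends to an operator $Y$ on $W$ commuting with $E$.
\end{lemma}

\begin{proof}
Let $W'$ be the span of the vectors $aw$ with $a\in E$ and $w\in eW$. Both $W'$ and its orthogonal complement are $E$-invariant. Put $Y=0$ on the complement, and
$$
Y\Big(\sum_i a_iw_i\Big)=\sum_i a_iXw_i\qquad(a_i\in E,\ w_i\in eW).
$$
We only have to check that this is well defined. For $a\in E$ and $w\in eW$ we have
$$
\Big\langle\sum_i a_iXw_i,\,aw\Big\rangle=\sum_i\langle (ea^*a_ie)Xw_i,\,w\rangle=\Big\langle Xea^*\sum_i a_iw_i,\,w\Big\rangle .
$$
So if $\sum_i a_iw_i=0$, then the vector $\sum_i a_iXw_i\in W'$ is orthogonal to $W'$, hence zero.
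\end{proof}

Put $\Lambda=\Q[q,q^{-1}]$ and $\pi=q-1$, and let $D\subset\Q(q)$ be the local ring of rational functions regular at $q=1$. For a module $P$ over $\Lambda$ or $D$ we write $\bar P=\C\otimes_\Q(P/\pi P)$. Bars also denote the specializations of elements and of maps to $q=1$.

Let $M$ be a free $D$-module with a finite basis $(x_i)_i$, and let $T=(t_{ij})_{i,j}$ be a matrix of noncommuting variables. Denote by $T^{\otimes k}=T_1\cdots T_k$ the matrix with entries $t_{i_1j_1}\cdots t_{i_kj_k}$, and put $T^{\otimes0}=1$. A linear map $s\colon M^{\otimes k}\to M^{\otimes l}$ gives the relation
\begin{equation}\label{eq:rel}
sT^{\otimes k}=T^{\otimes l}s.
\end{equation}
In any algebra, the class of maps satisfying~\eqref{eq:rel} is closed under composition and under tensoring with the identity map $\iota$.

\begin{theorem}\label{thm:crit}
Let $\mathcal S$ be a set of linear maps between tensor powers of $M$, and let $H$ be the $D$-algebra with generators $t_{ij}$ and relations~\eqref{eq:rel} for $s\in\mathcal S$. Suppose that $\bar M$ has a Hermitian scalar product such that, for every $s\in\mathcal S$, the adjoint of $\bar s$ is a multiple of the specialization of an element of $\mathcal S$. If $\psi$ is a $D$-linear map from $H$ to a torsion-free $D$-module $N$ and $\psi^{-1}(\pi N)=\pi H$, then $\psi$ is injective.
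\end{theorem}

\begin{proof}
Let $H_n\subset H$ be the $D$-span of the words of length at most $n$. We claim that
\begin{equation}\label{eq:deg}
H_n\cap\pi H=\pi H_n.
\end{equation}
Granting this, put $J=H_n\cap\ker\psi$. Any $x\in J$ lies in $\pi H$, so $x=\pi y$ with $y\in H_n$, and $\psi(y)=0$ because $N$ is torsion-free. Thus $J=\pi J$. Since $J$ is finitely generated over $D$, Nakayama's lemma gives $J=0$. This holds for all $n$, so $\psi$ is injective.

To prove~\eqref{eq:deg}, take $x\in H_n\cap\pi H$ and a $D$-linear map $\phi\colon H_n\to D/\pi D=\Q$. It suffices to show that $\phi(x)=0$. Represent $x$ by a noncommutative polynomial $p$ of degree at most $n$. Call the maps $\iota^{\otimes a}\otimes s\otimes\iota^{\otimes b}$ with $s\in\mathcal S$ \emph{elementary}. Multiplying the relation for $s$ by words on both sides gives precisely the relations for these maps. Since $x\in\pi H$, there is therefore an $m\ge n$ such that, in the free algebra $\C\langle t_{ij}\rangle$, the polynomial $\bar p$ is a linear combination of entries of the matrices
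\begin{equation}\label{eq:elem}
\bar gT^{\otimes k}-T^{\otimes l}\bar g,\qquad g\colon M^{\otimes k}\to M^{\otimes l}\ \text{elementary},\quad k,l\le m.
\end{equation}

Let $W=\bigoplus_{k=0}^m M^{\otimes k}$. Consider the $D$-algebra $E\subset\End(W)$ generated by the projections $e_k$ onto the summands and by the maps $g$ in~\eqref{eq:elem}, extended by zero. Over $H$, the block diagonal matrix $\mathbf T=\bigoplus_{k=0}^m T^{\otimes k}$ commutes with $E$. Put $e=e_0+\dots+e_n$. Then $e\mathbf Te$ commutes with $eEe$ and has entries in $H_n$. Applying $\phi$ to these entries, we get an operator $X$ on $e\bar W$ commuting with the specializations of all elements of $eEe$.

Regard $\bar W$ as the orthogonal sum of the Hilbert spaces $\bar M^{\otimes k}$. By the assumption on $\mathcal S$, the specializations of the elements of $E$ span an algebra closed under adjoints. By Lemma~\ref{lem:ext}, $X$ extends to an operator $Y$ on $\bar W$ commuting with this algebra. In other words, $Y=\bigoplus_k Y_k$ is block diagonal and $\bar gY_k=Y_l\bar g$ for all $g$ in~\eqref{eq:elem}.

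Every word of length $k$ occurs exactly once among the entries of $T^{\otimes k}$. Hence the rule $T^{\otimes k}\mapsto Y_k$ defines a linear functional $\Phi$ on the polynomials of degree at most $m$ in $\C\langle t_{ij}\rangle$. It kills the entries of~\eqref{eq:elem}, so $\Phi(\bar p)=0$. It agrees with $\phi$ on words of length at most $n$, since $Y$ extends $X$. Thus $\phi(x)=\Phi(\bar p)=0$.
\end{proof}

\section{The main theorem}\label{s3}

Let $\g$ be a simple complex Lie algebra with fixed Chevalley generators, $\g_\Q$ the rational form they generate, $G$ the adjoint group, and $\Gamma$ the group of automorphisms of the Dynkin diagram. The group $\Gamma$ acts on $\g$ by permuting the generators, and $\Aut(\g)=G\rtimes\Gamma$. Let $U=U_q\g$ be the quantized enveloping algebra over $\Q(q)$, with short roots of squared length $2$, and let $\Ures$ be Lusztig's divided power form over $\Lambda$. Finite dimensional $U$-modules are assumed to be of type $1$, and a \emph{lattice} in such a module is a $\Ures$-stable lattice over $\Lambda$ or $D$. We use the following standard fact, see~\cite[Section~10.1]{CP}.
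\begin{itemize}
\item[($*$)] Every finite dimensional $U$-module is a direct sum of absolutely simple highest weight modules~$V_\lambda$. If $P$ is a lattice in it, then the generators $E_i,F_i$ of $U$ specialize to an action of $\g_\Q$ on $P/\pi P$, and the multiplicity of the simple module with highest weight $\lambda$ in $P/\pi P$ equals that of $V_\lambda$ in $\Q(q)P$.
\end{itemize}

Let $V$ be the simple module whose highest weight is the highest root, and $\xi$ a highest weight vector. Put $M=\Ures\xi$ and identify $M/\pi M$ with $\g_\Q$. The group $\Gamma$ acts on $U$ by permuting the generators, and on $M$ by $\gamma(u\xi)=\chi(\gamma)\gamma(u)\xi$, where $\chi(\gamma)=\pm1$ is the scalar by which $\gamma$ acts on the highest root space of $\g$.

The presentation involves three morphisms of $\Ures\rtimes\Gamma$-modules:
$$
\sigma R_q\colon M\otimes M\to M\otimes M,\qquad L_q\colon M\otimes M\to M,\qquad B_q\colon M\otimes M\to\Lambda .
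$$
Here $\sigma$ is the flip and $R_q$ is the action of the universal $R$-matrix, which is $\Gamma$-invariant, preserves $M\otimes M$ and specializes to the identity (see~\cite[Chapters~4 and~32]{L}). For $L_q$ and $B_q$ we take any morphisms specializing to the Lie bracket and to a nonzero multiple of the Killing form. They exist for the usual reason, as in~\cite{EN}. For $P=M$ or $P=\Lambda$, the rank of $\Hom_{\Ures}(M\otimes M,P)$ equals $\dim\Hom_{\g_\Q}(\g_\Q\otimes\g_\Q,P/\pi P)$ by~($*$), and a morphism specializing to zero is $\pi$ times a morphism. So every classical morphism lifts, and we can average the lift over $\Gamma$.

Let $\OO_q(G)\subset U^*$ be the span of the matrix coefficients of the modules $V_\lambda$ with $\lambda$ in the root lattice. The algebra $\OO_q(G\rtimes\Gamma)=\OO_q(G)\otimes_\Q\OO(\Gamma;\Q)$ consists of the linear functionals $a$ on $U\rtimes\Gamma$ such that $a(\gamma\,\cdot)\in\OO_q(G)$ for all $\gamma\in\Gamma$. Choose a basis $(x_i)_i$ of $M$, let $T=(t_{ij})_{i,j}$ be the corresponding matrix of coefficients of the $U\rtimes\Gamma$-module $V$, and put $A_q=(B_q(x_i\otimes x_j))_{i,j}$. The matrix $A_q$ is invertible over $D$, as the Killing form is nondegenerate.

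\begin{theorem}[{\cite[Theorem~3.5]{EN}}]\label{thm:main}
As an algebra over $\Q(q)$, $\OO_q(G\rtimes\Gamma)$ has the presentation with generators $t_{ij}$ and relations
\begin{gather}
R_qT_1T_2=T_2T_1R_q,\label{R1}\tag{R1}\\
A_q^{-1}T^tA_qT=1=TA_q^{-1}T^tA_q,\label{R2}\tag{R2}\\
L_qT_1T_2=TL_q.\label{R3}\tag{R3}
\end{gather}
\end{theorem}

\begin{proof}
Relations \eqref{R1}, \eqref{R3} and the first half of~\eqref{R2} are the relations~\eqref{eq:rel} for $\sigma R_q$, $L_q$ and $B_q$. They hold in $\OO_q(G\rtimes\Gamma)$ because these maps are morphisms. So does the second half of~\eqref{R2}, since $T$ is invertible there by means of the antipode.

Let $H$ be the $D$-algebra defined by \eqref{R1}--\eqref{R3}. We have obtained a homomorphism $\psi\colon H\to\OO_q(G\rtimes\Gamma)$, and its image lies in the torsion-free $D$-module
$$
N=\{a\in\OO_q(G\rtimes\Gamma): a(\gamma u)\in D\ \text{for all}\ \gamma\in\Gamma,\ u\in\Ures\}.
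$$
We must show that $\psi$ is injective and that its image spans $\OO_q(G\rtimes\Gamma)$ over $\Q(q)$.

\smallskip
\emph{Reduction modulo $\pi$.} At $q=1$ relation~\eqref{R1} says that the $t_{ij}$ commute, and the other relations say that $T$ preserves the Killing form and the bracket. So $\bar H$ is the coordinate ring of a group scheme whose complex points form $\Aut(\g)$. By Cartier's theorem, a commutative Hopf algebra over a field of characteristic zero is reduced~\cite[Section~11.4]{W}. Hence $\bar H=\C[G\rtimes\Gamma]$.

Let $u$ be a monomial in the $E_i,F_i$, and let $\bar u$ be the same monomial in the Chevalley generators, viewed as a left-invariant differential operator. Then
$$
\psi(x)(\gamma u)\big|_{q=1}=(\bar u\bar x)(\gamma)\qquad(x\in H,\ \gamma\in\Gamma),
$$
because for an entry $x$ of $T^{\otimes k}$ both sides are the same entry of the operator $\gamma\bar u$ on $\g^{\otimes k}$. So if $\psi(x)\in\pi N$, then $\bar x$ vanishes to infinite order at a point of every component of $G\rtimes\Gamma$, and therefore $\bar x=0$. Thus
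\begin{equation}\label{eq:pure}
\psi^{-1}(\pi N)=\pi H.
\end{equation}

\smallskip
\emph{Injectivity.} The second half of~\eqref{R2} is the relation~\eqref{eq:rel} for the map $C_q\colon 1\mapsto\sum_{i,j}(A_q^{-1})_{ij}x_i\otimes x_j$. The relation for the composite $L'_q=(\iota\otimes L_q)(C_q\otimes\iota)$ follows from those for $C_q$ and $L_q$. So $H$ is the algebra attached in Theorem~\ref{thm:crit} to the module $D\otimes_\Lambda M$ and the set
$$
\mathcal S=\{\sigma R_q,\ B_q,\ C_q,\ L_q,\ L'_q\}.
$$
Take a basis $(y_a)_a$ of a compact real form of $\g$ that is orthonormal for the negative of the Killing form, and give $\bar M=\g$ the Hermitian product in which this basis is orthonormal. The structure constants, defined by $[y_a,y_b]=\sum_d c_{abd}\,y_d$, are real and totally antisymmetric. Up to nonzero factors, the specializations of $B_q,C_q,L_q,L'_q$ are
$$
y_a\otimes y_b\mapsto\delta_{ab},\qquad 1\mapsto\sum_a y_a\otimes y_a,\qquad y_a\otimes y_b\mapsto\sum_d c_{abd}\,y_d,\qquad y_d\mapsto\sum_{a,b}c_{abd}\,y_a\otimes y_b .
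$$
These form two adjoint pairs, and $\sigma$ is self-adjoint. By~\eqref{eq:pure} and Theorem~\ref{thm:crit}, $\psi$ is injective. From now on we identify $H$ with its image.

\smallskip
\emph{Surjectivity.} Let $U$ act on $\OO_q(G\rtimes\Gamma)$, and $\g$ on $\C[G\rtimes\Gamma]$, by right translations. By the Peter--Weyl decomposition, each of these is a direct sum of simple modules with highest weights $\lambda$ in the root lattice, and each such module occurs $|\Gamma|\dim V_\lambda$ times. An element $u\in U$ acts on the entries of $T^{\otimes k}$ by multiplying this matrix on the right by the matrix of $u$ on $V^{\otimes k}$. Hence the $D$-span $H_n$ of the words of length at most $n$ is a lattice in $\Q(q)H_n$, and the natural map $\overline{H_n}\to\bar H=\C[G\rtimes\Gamma]$ is $\g$-equivariant.

The images of these maps exhaust $\bar H$. So for fixed $\lambda$ and large $n$, the multiplicity of $\lambda$ in $\overline{H_n}$ is at least $|\Gamma|\dim V_\lambda$. By~($*$), the same holds for $\Q(q)H_n$, which therefore contains the whole $\lambda$-isotypic component of $\OO_q(G\rtimes\Gamma)$.
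\end{proof}

For the second presentation we show that \eqref{R2} is automatic once $T$ is invertible.

\begin{proposition}\label{prop:killing}
There is $f_0\in\Q[q]$ with $f_0(1)\ne0$ such that $A_q$ is invertible over $\Lambda[1/f_0]$, and every invertible matrix $T$ over a $\Lambda[1/f_0]$-algebra satisfying \eqref{R1} and~\eqref{R3} also satisfies~\eqref{R2}.
\end{proposition}

\begin{proof}
Write $\sigma R_q=\sum_{i,j}\varepsilon_{ij}\otimes Y_{ij}$, where the $\varepsilon_{ij}$ are the matrix units. Since $\bar Y_{ij}=\varepsilon_{ji}$, the $Y_{ij}$ form a basis of $\End(M)[1/f_0]$ for some $f_0$ with $f_0(1)\ne0$. Define a linear functional $\tau$ on this module by $\tau(Y_{ij})=\delta_{ij}$, and extend it to matrices over our algebra by linearity. It specializes to the usual trace.

Relation~\eqref{R1} can be written as
$$
T_1^{-1}(\sigma R_q)T_1=T_2(\sigma R_q)T_2^{-1}.
$$
Apply $\tau$ to the second leg. The left side becomes $T^{-1}T=1$, and the right side becomes $\sum_{i,j}\varepsilon_{ij}\,\tau(TY_{ij}T^{-1})$. So $\tau(TY_{ij}T^{-1})=\tau(Y_{ij})$, whence $\tau(TXT^{-1})=\tau(X)$ for all $X\in\End(M)$.

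Define $X_{kl}\in\End(M)$ by $X_{kl}v=L_q(x_k\otimes L_q(x_l\otimes v))$. By~\eqref{R3}, the map $L_q(\iota\otimes L_q)$ satisfies~\eqref{eq:rel}, which means that $\sum_{i,j}t_{ik}t_{jl}X_{ij}T=TX_{kl}$. Multiplying by $T^{-1}$ on the right and applying $\tau$, we get
$$
T^tK_qT=K_q,\qquad\text{where}\quad K_q=(\tau(X_{kl}))_{k,l}.
$$
In particular this holds in $\OO_q(G\rtimes\Gamma)$, so $K_q$ is the matrix of an invariant form on the absolutely simple module $V$. Hence $K_q=cA_q$ with $c\in\Q(q)$. Since $K_q$ specializes to the matrix of the Killing form, $c$ is a unit of $D$. Enlarge $f_0$ so that $c$ and $\det A_q$ are units of $\Lambda[1/f_0]$. Then $A_q^{-1}T^tA_q$ is a left inverse of the invertible matrix $T$, and \eqref{R2} follows.
\end{proof}

Conversely, \eqref{R2} exhibits an inverse of $T$. So over any commutative $\Lambda[1/f_0]$-algebra, imposing~\eqref{R2} in addition to \eqref{R1} and~\eqref{R3} is the same as adjoining $T^{-1}$. Together with Theorem~\ref{thm:main}, this proves the following.

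\begin{theorem}[{\cite[Theorem~3.8]{EN}}]\label{thm:main2}
As an algebra over $\Q(q)$, $\OO_q(G\rtimes\Gamma)$ has the presentation whose generators are the entries of two mutually inverse matrices $T$ and $T^{-1}$, subject to \eqref{R1} and~\eqref{R3}.
\end{theorem}

\section{Passage to all but finitely many values of \texorpdfstring{$q$}{q}}\label{s4}

Let $\OO_q^\Lambda(G)\subset\OO_q(G)$ be Lusztig's integral form, that is, the $\Lambda$-span of the matrix coefficients of the $\Lambda$-lattices in modules with weights in the root lattice. It is a finitely generated $\Lambda$-algebra \cite[Proposition~3.3]{L2}. Hence so is
$$
\OO_q^\Lambda(G\rtimes\Gamma)=\OO_q^\Lambda(G)\otimes_\Q\OO(\Gamma;\Q).
$$
This algebra contains the $t_{ij}$ and is contained in the module $N$ from the proof of Theorem~\ref{thm:main}. For $q_0\in\C^\times$, its specialization along $\Lambda\to\C$, $q\mapsto q_0$, is denoted by $\OO_{q_0}(G\rtimes\Gamma)$.

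We need one more finiteness property.

\begin{lemma}\label{lem:noeth}
Any algebra over a localization $\Lambda'$ of $\Lambda$ that is generated by the entries of a matrix $T$ satisfying~\eqref{R1} is left Noetherian.
\end{lemma}

\begin{proof}
We may assume that the $x_i$ are weight vectors. Let $h_i$ be the height of the weight of $x_i$, or its negative, depending on the convention for the $R$-matrix. By the standard triangular form of $R_q$, the diagonal entries of $R_q^{\pm1}$ are powers of $q$, and an off-diagonal entry in row $(i,k)$ and column $(i',k')$ vanishes unless $h_i-h_{i'}=h_{k'}-h_k>0$.

Put $d_{ij}=h_j-h_i$. The identity $T_1T_2=R_q^{-1}T_2T_1R_q$ expresses $t_{ij}t_{kl}$ as a power of $q$ times $t_{kl}t_{ij}$, plus a linear combination of products $t_{k'l'}t_{i'j'}$ with
$$
d_{i'j'}=d_{ij}+c,\qquad d_{k'l'}=d_{kl}-c,\qquad c>0.
$$
If $d_{ij}\ge d_{kl}$, then $d_{i'j'}^2+d_{k'l'}^2>d_{ij}^2+d_{kl}^2$. Filter the algebra by giving $t_{ij}$ the degree $r-d_{ij}^2$, with $r$ so large that all these degrees are positive. Then any two generators of the associated graded algebra commute up to a power of $q$. So the graded algebra is a quotient of an iterated skew polynomial ring over $\Lambda'$, and is left Noetherian by the Hilbert basis theorem. This property passes to the filtered algebra (see~\cite[Theorems~1.2.9 and~1.6.9]{MR}).
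\end{proof}

\begin{theorem}[{\cite[Theorem~4.1]{EN}}]\label{thm:num}
For some $f\in\Q[q]$ with $f(1)\ne0$, the $\Lambda[1/f]$-algebra $\OO_q^\Lambda(G\rtimes\Gamma)[1/f]$ has both the presentation of Theorem~\ref{thm:main} and that of Theorem~\ref{thm:main2}. Consequently, both presentations hold over $\C$ for $\OO_{q_0}(G\rtimes\Gamma)$ whenever $q_0\in\C^\times$ is not a root of $f$.
\end{theorem}

\begin{proof}
First, $\psi(H)=N$. Indeed, if $a\in N$, then $\pi^ka\in\psi(H)$ for some $k\ge0$ by Theorem~\ref{thm:main}, and \eqref{eq:pure} lets us cancel the factors $\pi$ one at a time.

Take $f_0$ as in Proposition~\ref{prop:killing}, and let $H'$ be the $\Lambda[1/f_0]$-algebra defined by \eqref{R1}--\eqref{R3}. Then $H$ is the localization of $H'$ at all polynomials not vanishing at $1$. Consider the natural homomorphism
$$
\psi'\colon H'\to\OO_q^\Lambda(G\rtimes\Gamma)[1/f_0].
$$
Since $\psi$ is injective, every element of $\ker\psi'$ is killed by such a polynomial. Since $\psi(H)=N$, every element of the target lands in the image of $\psi'$ after multiplication by such a polynomial. The kernel is a finitely generated left ideal by Lemma~\ref{lem:noeth}, and the target is a finitely generated algebra. Let $f$ be the product of $f_0$ and the polynomials needed for these two finite sets of generators. Then $\psi'$ becomes an isomorphism after inverting $f$. This gives the first presentation, and the second follows by Proposition~\ref{prop:killing}.
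\end{proof}

The proof does not locate the roots of $f$, so it does not address the conjecture in~\cite{EN} that only roots of unity have to be excluded.

\end{document}
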